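\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extreme non-Arens regularity and its failure]
{Extreme Non-Arens Regularity of Weighted Group Algebras and Its Failure
for the Fourier Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra $A$ is extremely non-Arens regular if some closed subspace of
$A^*/\wap(A)$ maps onto $A^*$. Filali and Galindo established this property for
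the group algebra of every infinite locally compact group, and left open the
same question for the Fourier algebra. We show that, for an arbitrary weight,
the weighted group algebra and the weighted measure algebra are either Arens
regular or have an isometric copy of the dual in the quotient. We answer the
question on the Fourier algebra in the negative: there is a right-angled Coxeter
group $G$ of cardinality $\max\{\cc^+,2^{\aleph_1}\}$ such that $A(G)$ is neither
Arens regular nor extremely non-Arens regular. No discrete group of cardinality
at most $\cc$ behaves in this way.
\end{abstract}
\maketitle

\section{Introduction}

Arens \cite{Ar} extended the multiplication of a Banach algebra $A$ to $A^{**}$
in two ways, and $A$ is called \emph{Arens regular} if the two extensions agree.
Pym \cite{Py} showed that this happens exactly when the space $\wap(A)$ of weakly
almost periodic functionals is all of $A^*$. The Banach space
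\[\Q(A)=\frac{A^*}{\wap(A)}\]
therefore measures the failure of regularity. Granirer \cite{Gr} called $A$
\emph{extremely non-Arens regular} if there is a bounded linear map from a closed
subspace of $\Q(A)$ onto $A^*$.

The group algebra $L^1(G)$ of an infinite locally compact group is never Arens
regular, by a theorem of Young \cite{Yo}. After partial results, including those
of Filali and Vedenjuoksu \cite{FV} and of Bouziad and Filali \cite{BF}, Filali
and Galindo \cite{FG1} proved that it is always extremely non-Arens regular, and
that $\Q(L^1(G))$ even contains an isometric copy of $L^\infty(G)$. In \cite{FG3}
they obtained an isometric copy of the dual for the weighted algebra $L^1(G,w)$,
for any weight, when $G$ is not discrete. For discrete groups, and for the weighted
measure algebra $M(G,w)$, they obtained an isomorphic copy under the assumption
that the weight is diagonally bounded.

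Some weighted algebras are Arens regular \cite{CY}. Our first theorem says that
this is the only obstruction, so that no assumption on the weight is needed.

\begin{thmA}
Let $w$ be a weight on a locally compact group $G$, and let $A$ be $L^1(G,w)$ or
$M(G,w)$. Then either $A$ is Arens regular, or $\Q(A)$ contains a linear isometric
copy of $A^*$. The first alternative occurs only when $G$ is countable and discrete.
\end{thmA}

For Abelian groups, the theorem of \cite{FG1} says that the Fourier algebra $A(G)$
is extremely non-Arens regular whenever $G$ is infinite. The last section of
\cite{FG1} records as an open question whether this is true for every infinite
locally compact group. The following was known. Forrest \cite{Fo} showed that
$A(G)$ is not Arens regular if $G$ is non-discrete, or is discrete with an infinite
amenable subgroup. Hu \cite{Hu}, extending \cite{Gr}, proved extreme non-Arens
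regularity for non-discrete groups with $\kappa(G)\le\chi(G)$, where $\kappa(G)$ is
the compact covering number and $\chi(G)$ is the local weight. Filali and Galindo
\cite{FG2,FG3} added the countable discrete groups with an infinite amenable
subgroup, and obtained isometric copies in both cases. We enlarge these ranges by
an exponential, and we dispense with amenable subgroups. Here $\cc=2^{\aleph_0}$.

\begin{thmB}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is not discrete and $\kappa(G)\le 2^{\chi(G)}$, then $A(G)$ is
extremely non-Arens regular.
\item If $G$ is discrete and $|G|\le\cc$, then $A(G)$ is either Arens regular or
extremely non-Arens regular.
\end{enumerate}
\end{thmB}

Our main result is that, without a bound on the size of the group, the question
has a negative answer.

\begin{thmC}
There is a discrete group $G$ of cardinality $\max\{\cc^+,2^{\aleph_1}\}$ such
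that $A(G)$ is neither Arens regular nor extremely non-Arens regular.
\end{thmC}

If $2^{\aleph_1}\le\cc^+$, for instance under the generalized continuum hypothesis,
this group has cardinality $\cc^+$. Hence the bound in Theorem B(2) cannot be raised
in ZFC. Banach algebras that are neither Arens regular nor extremely non-Arens
regular were already known, see Hu and Neufang \cite{HN2}. The point of Theorem C
is that a Fourier algebra can be one of them.

\subsection{The algebras}
A \emph{weight} on $G$ is a continuous function $w\colon G\to(0,\infty)$ with
$w(xy)\le w(x)w(y)$. The convolution algebras $L^1(G,w)$ and $M(G,w)$ consist of
the functions and the Radon measures whose product with $w$ lies in $L^1(G)$ and
$M(G)$, respectively, normed by that product. For discrete $G$ both are equal to
$\ell^1(G,w)$, and the dual is $\ell^\infty(G,w^{-1})$ with norm $\sup|f/w|$.

The Fourier algebra $A(G)$ is the predual of the von Neumann algebra $VN(G)$
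generated by the left regular representation $\lambda$, and its product is
pointwise \cite{Ey}. Let $G$ be discrete. The finitely supported functions are
then dense in $A(G)$. Each $\lambda(g)$ is a character of $A(G)$, so the reduced
$C^*$-algebra satisfies
\[C^*_r(G)\subseteq\wap(A(G)).\]
For $z\in VN(G)$ we put $\hat z(g)=\langle z\delta_e,\delta_g\rangle$ and
$\|z\|_2=\|\hat z\|_{\ell^2}$, and we write $\supp z$ for the countable set on which
$\hat z\neq0$. For a subgroup $H$, the operators supported in $H$ form the algebra
$VN(H)$. Restriction of $\hat z$ to $H$ defines a contractive projection
$E_H\colon VN(G)\to VN(H)$.

We use weak almost periodicity through Grothendieck's criterion \cite{Py}:
$f\in\wap(A)$ if and only if
\[\lim_n\lim_m\langle f,a_nb_m\rangle=\lim_m\lim_n\langle f,a_nb_m\rangle\]
for all bounded sequences in $A$ for which both sides exist.

\subsection{Outline of the approach}
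Theorems A and B come from copies of $\ell^\infty$-spaces in the quotient, which are
constructed in Sections \ref{sec:weights} and \ref{sec:linfty}. For Theorem C we need
an upper bound on the quotient norm instead. If $A(G)$ were extremely non-Arens
regular, the operators $\lambda(v)$ could be lifted to a bounded family $(y_v)$ in
$VN(G)$ with
\[\Bigl\|\sum c_v\lambda(v)\Bigr\|\le C\dist\Bigl(\sum c_vy_v,\;C^*_r(G)\Bigr)\]
for all finite sums. Three ingredients rule this out.
\begin{itemize}
\item The group is the right-angled Coxeter group of a graph with arbitrarily large
finite cliques. The sum of the $m$ generators in a clique has norm $m$.
\item A clique generates only a finite subgroup, and the graph is built so that this
makes the large norm disappear modulo $C^*_r(G)$. A sum of $m$ contractions with
suitably separated supports lies within $11\sqrt m$ of $C^*_r(G)$
(Theorem \ref{estimate}).
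\item Each $y_v$ has countable support, whereas a vertex extends uncountably many
cliques. This lets us find, for any family $(y_v)$, a clique of any prescribed size
to which the estimate applies (Lemma \ref{select}).
\end{itemize}
The three theorems are assembled in Section \ref{sec:final}.

\section{Notation and terminology}

\subsection{Groups and cardinals}
The cardinal $\kappa(G)$ is the least number of compact sets that cover $G$, and
$\chi(G)$ is the least size of a neighbourhood base at the identity. For infinite $G$,
the space $L^2(G)$ has a dense subset of cardinality at most
$\max\{\kappa(G),\chi(G)\}$ \cite[Lemma 7.3]{HN1}. For non-discrete $G$ we have
$|G|=\kappa(G)\cdot2^{\chi(G)}$ \cite{Co}.

A family of sets is a \emph{$\Delta$-system with root $R$} if any two members with
different indices intersect exactly in $R$. Since $\cc^{\aleph_0}=\cc$, the
$\Delta$-system lemma \cite[Theorem II.1.6]{Ku} says that every family of $\cc^+$
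countable sets has a subfamily of size $\cc^+$ which is a $\Delta$-system.

\subsection{Banach spaces and subquotients}
We write $F\preceq E$ if some closed subspace of $E$ maps onto $F$ by a bounded linear
map. This relation is transitive, and $A$ is extremely non-Arens regular precisely
when $A^*\preceq\Q(A)$. The next fact is classical.

\begin{lemma}\label{small}
If $\mu$ is an infinite cardinal and $F$ is a Banach space with $|F|\le2^\mu$, then
$F\preceq\ell^\infty(\mu)$.
\end{lemma}

\begin{proof}
By Hausdorff's theorem there is an independent family of $2^\mu$ subsets $S$ of $\mu$.
The functions $2\cdot1_S-1$ span an isomorphic copy of $\ell^1(2^\mu)$, and
$\ell^1(2^\mu)$ maps onto $F$.
\end{proof}

\subsection{Right-angled Coxeter groups}\label{coxeter}
Let $X$ be a graph, which we identify with its set of vertices. We write $u\sim v$ if
$u$ and $v$ are adjacent; no vertex is adjacent to itself. The \emph{right-angled
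Coxeter group} of $X$ is
\[\langle X\mid v^2=1\text{ for all }v,\quad uv=vu\text{ whenever }u\sim v\rangle .\]
For $U\subseteq X$, the subgroup $\gen U$ consists of the elements whose reduced words
have all their letters in $U$.

By Tits' solution of the word problem \cite[Theorem 3.4.2]{Da}, a word is reduced unless
two equal letters can be brought together by commutations, and any two reduced words
for the same element differ by commutations. The \emph{heap} of an element $g$ is the
set of positions of a reduced word for $g$, with the partial order generated by
declaring $p<q$ when $p$ precedes $q$ and their letters are not adjacent. It does not
depend on the chosen word, and its linear extensions are the reduced words for $g$.
We need three immediate consequences.
\begin{itemize}
\item[(H1)] Incomparable positions carry adjacent letters.
\item[(H2)] If $q$ covers $p$, their letters are distinct and not adjacent.
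\item[(H3)] The concatenation of reduced words for $g$ and $g'$ is reduced, unless some
letter occurs both at a maximal position of $g$ and at a minimal position of $g'$.
\end{itemize}
The heap of $h$ has a largest down-set with all its letters in $U$. Let
$\pi_U(h)\in\gen U$ be the corresponding prefix. Then $h=\pi_U(h)h'$, where no minimal
position of $h'$ carries a letter of $U$. By (H3),
\begin{equation}\label{prefix}
\pi_U(\gamma h')=\gamma\qquad\text{for all }\gamma\in\gen U .
\end{equation}

\section{$\Q(\ell^1(G,w))$ contains $\ell^\infty(|G|)$}\label{sec:weights}

In this section $G$ is discrete, and
\[\Omega(x,y)=\frac{w(xy)}{w(x)w(y)}\in(0,1].\]
Call two sequences $(x_n)$, $(y_m)$ in $G$ an \emph{irregular pair} if both limits
\[\Omega^+=\lim_n\lim_m\Omega(x_n,y_m),\qquad\Omega^-=\lim_m\lim_n\Omega(x_n,y_m)\]
exist and $\Omega^++\Omega^->0$. This property passes to subsequences. If there is no
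irregular pair of sequences of distinct points, then $\ell^1(G,w)$ is Arens regular
\cite{CY,BR}.

The next lemma uses the upper and lower triangles of \cite{CY,FG2,FG3}. What we add is
that averaging with the coefficients $\Omega^\pm$ makes their size irrelevant.

\begin{lemma}\label{triangles}
Let $(x^\alpha_n)_n$, $(y^\alpha_m)_m$, for $\alpha\in I$, be irregular pairs such that
the map $(\alpha,n,m)\mapsto x^\alpha_ny^\alpha_m$ is injective. Then $\Q(\ell^1(G,w))$
contains a linear isometric copy of $\ell^\infty(I)$.
\end{lemma}

\begin{proof}
For $c\in\ell^\infty(I)$, define $f_c$ by letting $f_c/w$ take the value $c_\alpha$ at
$x^\alpha_ny^\alpha_m$ when $n<m$, the value $-c_\alpha$ there when $n>m$, and $0$
everywhere else. The map $c\mapsto f_c$ is a linear isometry into
$\ell^\infty(G,w^{-1})$.

Let $g$ be weakly almost periodic, and put $\phi=g/w$ and $d=\|f_c-g\|$. Fix $\alpha$
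and drop it from the notation for the sequences. After passing to subsequences, we may
assume that
\[\phi^+=\lim_n\lim_m\phi(x_ny_m)\quad\text{and}\quad\phi^-=\lim_m\lim_n\phi(x_ny_m)\]
exist. Then $|c_\alpha-\phi^+|\le d$ and $|c_\alpha+\phi^-|\le d$. Since
\[\Bigl\langle g,\frac{\delta_x}{w(x)}*\frac{\delta_y}{w(y)}\Bigr\rangle
=\Omega(x,y)\phi(xy),\]
Grothendieck's criterion gives $\Omega^+\phi^+=\Omega^-\phi^-$. Therefore
\[(\Omega^++\Omega^-)c_\alpha=\Omega^+(c_\alpha-\phi^+)+\Omega^-(c_\alpha+\phi^-),\]
and so $|c_\alpha|\le d$. It follows that the class of $f_c$ in the quotient has norm
$\|c\|_\infty$.
\end{proof}

\begin{theorem}\label{discreteweights}
If $G$ is uncountable, or if $\ell^1(G,w)$ is not Arens regular, then
$\Q(\ell^1(G,w))$ contains a linear isometric copy of $\ell^\infty(|G|)$.
\end{theorem}

\begin{proof}
Suppose that $G$ is uncountable. There are then a constant $C$ and distinct points $x_n$
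with $w(x_n)w(x_n^{-1})\le C$. From $w(y)\le w(x_n^{-1})w(x_ny)$ we get
$\Omega(x_n,y)\ge1/C$ for every $y\in G$. The countable subgroup $H$ generated by the
$x_n$ has index $|G|$. Choose points $y^\alpha_m$, for $\alpha<|G|$ and $m\in\N$, in
pairwise different cosets $Hy$. The products $x_ny^\alpha_m$ are all distinct. For each
$\alpha$, a diagonal argument gives subsequences of $(x_n)$ and $(y^\alpha_m)$ that form
an irregular pair, and Lemma \ref{triangles} applies.

Suppose that $G$ is countable and the algebra is not Arens regular. Take an irregular pair
of sequences of distinct points. We pass to subsequences for which all products $x_ny_m$
are distinct, choosing terms alternately from the two sequences; at each step only
finitely many choices are excluded. A partition of $\N$ into infinitely many infinite sets
then yields infinitely many pairs as in Lemma \ref{triangles}.
\end{proof}

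\section{$\Q(A(G))$ is trivial or contains $\ell^\infty$}\label{sec:linfty}

For discrete $G$, multiplication by a fixed element of $A(G)$ is a compact operator. This
has long been used in the study of Arens regularity, see \cite{Fo,Ul}. Here it allows us
to do without the approximate identities used in \cite{FG2,FG3}.

\begin{theorem}\label{linfty}
If $G$ is discrete and $A(G)$ is not Arens regular, then $\Q(A(G))$ contains an isomorphic
copy of $\ell^\infty$.
\end{theorem}

\begin{proof}
Take $T\in VN(G)$ and bounded sequences $(u_n)$, $(v_m)$ in $A(G)$ such that the iterated
limits of $\langle T,u_nv_m\rangle$ exist and are different. All these functions have
countable support, so we may assume that $u_n\to a$ and $v_m\to b$ pointwise. For every
$u\in A(G)$ we have $uv_m\to ub$ and $u_nu\to au$ in the norm of $A(G)$. Indeed, this is
clear for finitely supported $u$, and follows in general by density. Put
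\[f_n=u_nb-av_n .\]
This sequence is bounded in $A(G)$, say by $M$, and tends to $0$ pointwise. Moreover,
$\langle T,f_n\rangle$ tends to the difference of the two iterated limits, which is not
zero. Grothendieck's criterion, applied along subsequences, gives
\begin{equation}\label{null}
\lim_n\langle S,f_n\rangle=0\qquad\text{for every }S\in\wap(A(G)).
\end{equation}

A weak cluster point of $(f_n)$ would vanish pointwise and have a non-zero pairing with
$T$. So $\{f_n\}$ is not relatively weakly compact. By Akemann's criterion
\cite[Theorem II.2]{Ak}, a bounded subset of the predual of a von Neumann algebra is
relatively weakly compact if its members tend to zero uniformly along every sequence of
pairwise orthogonal projections. Hence there are $\varepsilon>0$, pairwise orthogonal
projections $p_k\in VN(G)$ and indices $n_k$ with
$|\langle p_k,f_{n_k}\rangle|\ge\varepsilon$. Since each $f_n$ is normal, $n_k\to\infty$.
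We have $\sum_l|\langle p_l,f_{n_k}\rangle|\le M$ for each $k$. By Rosenthal's lemma
\cite[Chapter VII]{Di}, we may therefore pass to a subsequence such that
\[\sum_{l\ne k}|\langle p_l,f_{n_k}\rangle|\le\varepsilon/2\qquad\text{for all }k.\]

Partition $\N$ into infinite sets $N_1,N_2,\dots$, and define a linear isometry
$\Phi\colon\ell^\infty\to VN(G)$ by $\Phi(c)=\sum_ic_i\sum_{k\in N_i}p_k$. For $k\in N_i$,
\[|\langle\Phi(c),f_{n_k}\rangle|\ge\varepsilon|c_i|-\tfrac\varepsilon2\|c\|_\infty .\]
Let $k\to\infty$ in $N_i$, use \eqref{null}, and take the supremum over $i$. This gives
$M\|\Phi(c)-S\|\ge\frac\varepsilon2\|c\|_\infty$ for every $S\in\wap(A(G))$.
\end{proof}

\section{A graph and three lemmas}\label{sec:graph}

We now build the group of Theorem C. Its graph is a transfinite relative of Zykov's graphs
of large chromatic number \cite{Zy}, with cliques in place of vertices.

Put $\tau=\cc^+$. We define graphs $X_m$ in which every vertex $v$ has a \emph{level}
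$\ell(v)\in\{1,\dots,m\}$, and adjacent vertices have different levels. An
\emph{$m$-clique} is a set of $m$ pairwise adjacent vertices. Let $X_0$ be empty; it has
one $0$-clique. To form $X_{m+1}$, take disjoint copies $Y_\zeta$ $(\zeta<\tau)$ of $X_m$,
with no edges between them. For every set $I\subseteq\tau$ of cardinality $\aleph_1$ and
every family $(C_\zeta)_{\zeta\in I}$, where $C_\zeta$ is an $m$-clique of $Y_\zeta$, add
one new vertex of level $m+1$ and join it to the vertices of
$\bigcup_{\zeta\in I}C_\zeta$.

Let $X$ be the disjoint union of the graphs $X_m$. \emph{In this section and the next,
$G$ is the right-angled Coxeter group of $X$.} By induction, $|X_m|=\tau^{\aleph_1}$ for
$m\ge1$, so Hausdorff's formula gives
\begin{equation}\label{card}
|G|=\tau^{\aleph_1}=\max\{\cc^+,2^{\aleph_1}\}.
\end{equation}

The copies of $X_m$ that arise in the construction of $X$ are the \emph{blocks of height
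$m$}. An edge leaving such a block ends at a vertex of level greater than $m$. A
\emph{lower neighbour} of $t$ is a neighbour of smaller level. Two vertices are
\emph{linked below $t$} if they are joined by a path, possibly of length $0$, all of whose
vertices have level less than $\ell(t)$. A set $U\subseteq X$ is \emph{closed} if it has
the following property:
\begin{quote}
if $t,v\in U$, and $u$ is a lower neighbour of $t$ that is linked to $v$ below $t$, then
$u\in U$.
\end{quote}

\begin{lemma}\label{graph}
\begin{enumerate}
\item Two lower neighbours of $t$ that are linked below $t$ are equal or adjacent.
\item Every countable subset of $X$ is contained in a countable closed set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ have level $m+1$ and be defined by $(C_\zeta)_{\zeta\in I}$. Its lower neighbours
are the vertices of the cliques $C_\zeta\subseteq Y_\zeta$. A path that starts in
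$Y_\zeta$ and uses only levels at most $m$ stays in $Y_\zeta$. This proves (1). It also
shows that, for given $t$ and $v$, only finitely many lower neighbours of $t$ are linked
to $v$ below $t$. Adding these for all pairs $(t,v)$ from a countable set, and iterating
countably many times, gives (2).
\end{proof}

Let $D\subseteq U\subseteq X$. We say that $z\in VN(G)$ is \emph{anchored in $(U,D)$} if
\[\supp z\subseteq\gen U\setminus\gen{U\setminus D}.\]
Let $\Theta(U,D)$ consist of $\gen{U\setminus D}$ together with those $\gamma\in\gen U$
whose heap has a greatest position, this being its only position with a letter in $D$. Put
\[\Lambda(U,D)=\{h\in G:\ \pi_U(h)\notin\Theta(U,D)\}.\]
The next lemma is a Hilbert--Schmidt estimate of the kind used by Haagerup \cite{Ha} for
free groups.

\begin{lemma}\label{HS}
Let $P$ be the projection of $\ell^2(G)$ onto $\ell^2(\Lambda(U,D))$. If $z$ is anchored
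in $(U,D)$, then $\|(1-P)z(1-P)\|\le\sqrt2\,\|z\|_2$.
\end{lemma}

\begin{proof}
Write $R=U\setminus D$ and $\Theta=\Theta(U,D)$. The operator $z$ leaves each subspace
$\ell^2(\gen Uh')$ invariant. By \eqref{prefix}, $(1-P)z(1-P)$ is therefore a direct sum
of a zero operator and copies of the matrix
$\bigl[\hat z(\gamma\gamma'^{-1})\bigr]_{\gamma,\gamma'\in\Theta}$. We claim that each
$g\notin\gen R$ has at most two representations $g=\gamma\gamma'^{-1}$ with
$\gamma,\gamma'\in\Theta$. The matrix then has Hilbert--Schmidt norm at most
$\sqrt2\|z\|_2$, which proves the lemma.

In such a representation, at least one of $\gamma,\gamma'$ lies outside $\gen R$. Suppose
that the concatenation of reduced words for $\gamma$ and $\gamma'^{-1}$ is not reduced. By
(H3), the same letter $t$ occurs at maximal positions of $\gamma$ and $\gamma'$. Then
$t\in D$, and $\gamma=rt$, $\gamma'=r't$ with $r,r'\in\gen R$. This gives $g\in\gen R$, a
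contradiction. So the concatenation is reduced, and the heap of $g$ has one or two
positions with a letter in $D$.

If it has two, then $\gamma$ is the product of the positions less than or equal to one of
them. If it has one, say $p$, then either $\gamma$ is the product of the positions $\le p$,
or $\gamma'^{-1}$ is the product of the positions $\ge p$. In both cases there are at most
two possibilities.
\end{proof}

Call pairs $(U_1,D_1),\dots,(U_m,D_m)$ \emph{separated} if each $U_j$ is closed,
$D_j\subseteq U_j$, and $D_j\cap U_i=\emptyset$ whenever $i\ne j$. The following lemma is
where the shape of the graph is used.

\begin{lemma}\label{overlap}
If the pairs $(U_j,D_j)$ are separated, then no element of $G$ belongs to four of the sets
$\Lambda(U_j,D_j)$.
\end{lemma}

\begin{proof}
Suppose that $h\in\Lambda(U_j,D_j)$ for $j=1,2,3,4$. We work in the heap of $h$, and use
the same symbol for a position and its letter. The order $<$ refers to positions, while
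$\sim$ and $\ell$ refer to letters.

Let $H_j$ be the down-set that defines $\pi_{U_j}(h)$. Let $t_j$ be minimal among the
positions of $H_j$ with a letter in $D_j$. Since $\pi_{U_j}(h)\notin\Theta(U_j,D_j)$, such
a position exists, and it is not the greatest position of $H_j$. So $H_j$ has a maximal
position $a_j\ne t_j$.

For $i\ne j$ we have $t_i\notin U_j$, so no position of $H_j$ is $\ge t_i$. By (H1),
\begin{equation}\label{alt}
p\in H_j,\quad i\neq j\quad\Longrightarrow\quad p<t_i\ \text{ or }\ p\sim t_i .
\end{equation}
In the first case $p\in H_i$. Since $t_j\notin H_i$, the letters $t_1,\dots,t_4$ are
pairwise adjacent. We renumber so that
\[\ell(t_1)<\ell(t_2)<\ell(t_3)<\ell(t_4).\]
In Steps 1--3, $j$ is $2$ or $3$.

\smallskip
\emph{Step 1. If $i<j$, $v\in U_j$ and $\ell(v)\ne\ell(t_j)$, then $v\not\sim t_i$.}
Suppose that $v\sim t_i$. Of the two vertices $v,t_j\in U_j$, let $t$ be the one of higher
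level and $v'$ the other. Then $t_i$ is a lower neighbour of $t$, and the edge
$t_i\sim v'$ links it to $v'$ below $t$. As $U_j$ is closed, $t_i\in U_j$, which is false.

\smallskip
\emph{Step 2. The position $t_j$ is maximal in $H_j$.}
Otherwise some $p\in H_j$ covers $t_j$. By (H2), the letters $p$ and $t_j$ are distinct
and not adjacent. Since $p>t_j$, the position $p$ lies in neither $H_1$ nor $H_4$. So
\eqref{alt} gives $p\sim t_1$ and $p\sim t_4$, and Step 1 forces $\ell(p)=\ell(t_j)$. Now
$p$ and $t_j$ are lower neighbours of $t_4$, linked below $t_4$ through $t_1$. This
contradicts Lemma \ref{graph}(1).

\smallskip
\emph{Step 3. We have $a_j\sim t_j$ and $\ell(a_j)<\ell(t_j)$. Moreover,
$a_j\not\sim t_i$ and $a_j<t_i$ for every $i<j$.}
The positions $a_j$ and $t_j$ are distinct and maximal in $H_j$, hence incomparable. So
$a_j\sim t_j$, and their levels differ. For $i<j$, Step 1 gives $a_j\not\sim t_i$, and then
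\eqref{alt} gives $a_j<t_i$. In particular $a_j\in U_1$. If $\ell(a_j)>\ell(t_j)$, then
$t_j$ is a lower neighbour of $a_j\in U_1$ that is linked to $t_1\in U_1$ below $a_j$. As
$U_1$ is closed, this gives $t_j\in U_1$, which is false.

\smallskip
\emph{Step 4. The contradiction.}
Suppose that $a_2\sim t_3$. Then $a_2$ and $t_1$ are lower neighbours of $t_3$, linked
below $t_3$ through $t_2$. They are distinct, because $t_1\notin U_2$, and they are not
adjacent, by Step 3. This contradicts Lemma \ref{graph}(1). Hence $a_2<t_3$ by
\eqref{alt}, and so $a_2\in H_3$.

By Step 3, $a_3<t_2$. Thus $a_3\in H_2$, and $a_3$ is not the maximal position $a_2$. Each
of $a_2,a_3$ is maximal in a down-set that contains the other. They are therefore
incomparable, and $a_2\sim a_3$. The path $t_2\sim a_2\sim a_3$ now links the lower
neighbour $t_2$ of $t_3$ to $a_3\in U_3$ below $t_3$. As $U_3$ is closed, $t_2\in U_3$,
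which is false.
\end{proof}

We combine the last two lemmas through a row and column estimate, in the manner of
Powers \cite{Po}.

\begin{theorem}\label{estimate}
Let $(U_1,D_1),\dots,(U_m,D_m)$ be separated, and let $z_j\in VN(G)$ be anchored in
$(U_j,D_j)$, with $\|z_j\|\le M$. Then
\[\dist\Bigl(\sum_{j=1}^mz_j,\;C^*_r(G)\Bigr)\le11M\sqrt m .\]
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. Kaplansky's density theorem gives $b_j\in VN(\gen{U_j})$ with finite
support such that $\|b_j\|\le M$ and $\|z_j-b_j\|_2\le\varepsilon$. Let $E_j$ be the
projection onto $VN(\gen{U_j\setminus D_j})$. Since $E_jz_j=0$, the operator
\[x_j=z_j-(b_j-E_jb_j)=(\mathrm{id}-E_j)(z_j-b_j)\]
is anchored in $(U_j,D_j)$ and differs from $z_j$ by an element of $C^*_r(G)$. It satisfies
$\|x_j\|\le3M$ and $\|x_j\|_2\le\varepsilon$.

Let $P_j$ be the projection onto $\ell^2(\Lambda(U_j,D_j))$, and write
\[\sum_jx_j=\sum_jP_jx_j+\sum_j(1-P_j)x_jP_j+\sum_j(1-P_j)x_j(1-P_j).\]
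By Lemma \ref{overlap}, $\|\sum_jP_j\|\le3$. The inequality
\[\Bigl\|\sum_jA_jB_j\Bigr\|^2\le\Bigl\|\sum_jA_jA_j^*\Bigr\|\,\Bigl\|\sum_jB_j^*B_j\Bigr\|\]
shows that each of the first two sums has norm at most $3M\sqrt{3m}$. By Lemma \ref{HS},
the third has norm at most $\sqrt2\,m\varepsilon$. Let $\varepsilon\to0$ and note that
$6\sqrt3<11$.
\end{proof}

\section{Cliques in general position}\label{sec:select}

Fix an arbitrary family $(y_v)_{v\in X}$ in $VN(G)$. An \emph{$m$-system} in a block $Y$ of
height $m$ is a sequence $(t_j,t'_j,U_j,D_j)_{1\le j\le m}$ with the following properties:
\begin{itemize}
\item[(S1)] $t_j$ and $t'_j$ are distinct vertices of $Y$ of level $j$, and
$\{t_1,\dots,t_m\}$ is a clique;
\item[(S2)] the sets $U_j\subseteq X$ are countable, and the pairs $(U_j,D_j)$ are
separated;
\item[(S3)] $y_{t_j}-y_{t'_j}$ is anchored in $(U_j,D_j)$.
\end{itemize}
The system \emph{avoids} a set $B$ if $D_j\cap B=\emptyset$ for every $j$.

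\begin{lemma}\label{select}
For every block $Y$ of height $m$ and every $B\subseteq X$ with $|B|\le\cc$, there is an
$m$-system in $Y$ that avoids $B$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the empty sequence will do. Let $Y$ have height $m+1$,
and let $Y_\zeta$ $(\zeta<\tau)$ be the blocks of height $m$ from which it is built.

\smallskip
\emph{Systems in the blocks $Y_\zeta$.}
By recursion on $\zeta<\tau$, we choose an $m$-system $\Sigma_\zeta$ in $Y_\zeta$. Denote
its clique by $C_\zeta$, the union of its sets $U_j$ by $W_\zeta$, and the union of its
sets $D_j$ by $F_\zeta\subseteq W_\zeta$. We require $\Sigma_\zeta$ to avoid
$B\cup\bigcup_{\eta<\zeta}W_\eta$. The induction hypothesis allows this, because that set
has cardinality at most $\cc$. The sets $F_\zeta$ are then pairwise disjoint. Choose
$Z\subseteq\tau$ of cardinality $\tau$ such that $(W_\zeta)_{\zeta\in Z}$ is a
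$\Delta$-system, and let $R_0$ be its root.

\smallskip
\emph{The two new vertices.}
Split $Z$ into disjoint sets $I_\nu$ $(\nu<\tau)$ of cardinality $\aleph_1$. Let
$s_\nu\in Y$ be the vertex of level $m+1$ defined by $(C_\zeta)_{\zeta\in I_\nu}$. These
vertices are distinct. Choose countable sets $V_\nu\subseteq X$ with
$\supp y_{s_\nu}\subseteq\gen{V_\nu}$. After passing to $\tau$ of the indices, the $V_\nu$
form a $\Delta$-system with a countable root $R$.

At most $\cc$ of the pairwise disjoint sets $V_\nu\setminus R$ meet $B\cup R_0$, and there
are only $\cc$ complex functions on $\gen R$. Hence there are indices $\nu\ne\nu'$ such that
\[D=(V_\nu\cup V_{\nu'})\setminus R\]
is disjoint from $B\cup R_0$, and $\hat y_{s_\nu}=\hat y_{s_{\nu'}}$ on $\gen R$. By Lemma
\ref{graph}(2), there is a countable closed set $U\supseteq V_\nu\cup V_{\nu'}$.

The operator $y_{s_\nu}-y_{s_{\nu'}}$ is supported in
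$\gen{V_\nu}\cup\gen{V_{\nu'}}\subseteq\gen U$. An element of this union that lies in
$\gen{U\setminus D}$ belongs to $\gen R$, where the coefficients cancel. So
$y_{s_\nu}-y_{s_{\nu'}}$ is anchored in $(U,D)$.

\smallskip
\emph{The choice of the lower clique.}
The sets $F_\zeta$ are pairwise disjoint, so only countably many of them meet $U$. The sets
$W_\zeta\setminus R_0$ $(\zeta\in Z)$ are pairwise disjoint and $D\cap R_0=\emptyset$, so
only countably many $W_\zeta$ with $\zeta\in Z$ meet $D$. Since $I_\nu$ is uncountable,
there is $\zeta\in I_\nu$ with
\[F_\zeta\cap U=\emptyset\qquad\text{and}\qquad W_\zeta\cap D=\emptyset .\]
The vertex $s_\nu$ is adjacent to every vertex of $C_\zeta$. Appending
$(s_\nu,s_{\nu'},U,D)$ to $\Sigma_\zeta$ therefore gives an $(m+1)$-system in $Y$ that
avoids $B$.
\end{proof}

\section{The final step}\label{sec:final}

\begin{proof}[Proof of Theorem A]
If $G$ is discrete, then $A^*=\ell^\infty(G,w^{-1})$ is isometric to $\ell^\infty(|G|)$,
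and the result is Theorem \ref{discreteweights}. If $G$ is not discrete and $A=L^1(G,w)$,
then $\Q(A)$ contains an isometric copy of $A^*$ by the theorem of Filali and Galindo
\cite{FG3} quoted in the introduction.

Let $G$ be non-discrete, hence uncountable, and let $A=M(G,w)$. The discrete measures form
a closed subalgebra $\ell^1(G,w)$, which is the range of a projection of norm one. Composing
with this projection extends functionals from $\ell^1(G,w)$ to $A$ without changing their
norm. Weakly almost periodic functionals on $A$ restrict to weakly almost periodic
functionals on $\ell^1(G,w)$. Hence the functionals $f_c$ of Lemma \ref{triangles}, extended
in this way, are still at distance $\|c\|_\infty$ from $\wap(A)$. By the proof of Theorem
\ref{discreteweights}, $\Q(A)$ contains an isometric copy of $\ell^\infty(|G|)$.

The compactly supported measures are dense in $A$. Each of them is carried by one of
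$\kappa(G)\cdot\aleph_0$ fixed compact sets, namely the finite unions of members of a cover
of $G$ by translates of a compact neighbourhood. A compact subset of $G$ has weight at most
$\chi(G)$, so it carries at most $2^{\chi(G)}$ measures. Thus $A$ has a dense subset of
cardinality at most $\kappa(G)\cdot2^{\chi(G)}=|G|$. Evaluation on a dense subset of the
unit ball embeds $A^*$ isometrically in $\ell^\infty(|G|)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Put $\mu=\chi(G)$, and let $H$ be an open $\sigma$-compact subgroup of $G$. An operator
in $VN(G)$ commutes with right translations, so it is determined by its values on a dense
subset of $L^2(H)$. Such a subset can be chosen of cardinality at most $\mu$. Since
$|L^2(G)|\le(2^\mu)^{\aleph_0}=2^\mu$, we obtain $|VN(G)|\le2^\mu$. We claim that
\[VN(G)\preceq\ell^\infty(\mu)\preceq VN(H)\preceq\Q(A(H))\preceq\Q(A(G)).\]
The first relation is Lemma \ref{small}. The second holds because $VN(H)$ contains
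$\chi(H)=\mu$ pairwise orthogonal non-zero projections \cite{HN1}. The third is Hu's
theorem \cite{Hu}, which applies because $\kappa(H)\le\aleph_0\le\chi(H)$. For the last,
$A(H)$ is a closed subalgebra of $A(G)$, so restriction of functionals maps $\Q(A(G))$
onto $\Q(A(H))$.

(2) The map $z\mapsto\hat z$ is injective, so $|VN(G)|\le|\ell^2(G)|\le\cc$. If $A(G)$ is
not Arens regular, then Lemma \ref{small} and Theorem \ref{linfty} give
$VN(G)\preceq\ell^\infty\preceq\Q(A(G))$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ be the group of Section \ref{sec:graph}. Its cardinality is given by \eqref{card}.
Two distinct non-adjacent vertices generate an infinite dihedral group, which is amenable.
So $A(G)$ is not Arens regular, by \cite[Proposition 3.7]{Fo}.

Suppose that $S$ is a bounded linear map from a closed subspace $E$ of $\Q(A(G))$ onto
$VN(G)$, and let $q\colon VN(G)\to\Q(A(G))$ be the quotient map. By the open mapping
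theorem, there are a constant $C$ and operators $y_v\in VN(G)$ such that
\[\|y_v\|\le C,\qquad q(y_v)\in E,\qquad Sq(y_v)=\lambda(v)\qquad(v\in X).\]
Fix $m\geq1$. Lemma \ref{select} provides an $m$-system $(t_j,t'_j,U_j,D_j)_{j\le m}$ for
this family. Put
\[z=\sum_{j=1}^m(y_{t_j}-y_{t'_j}),\qquad
x=Sq(z)=\sum_{j=1}^m\bigl(\lambda(t_j)-\lambda(t'_j)\bigr).\]
Since $C^*_r(G)\subseteq\wap(A(G))$, Theorem \ref{estimate} gives $\|q(z)\|\le22C\sqrt m$.

On the other hand, $L=\gen{t_1,\dots,t_m}$ is a finite group, and by (S1) it contains none
of the $t'_j$. Thus $E_L(x)=\sum_j\lambda(t_j)$, and this operator multiplies the vector
$1_L\in\ell^2(G)$ by $m$. Therefore
\[m\le\|E_L(x)\|\le\|x\|\le22\,C\,\|S\|\sqrt m ,\]
which is false for large $m$. So $A(G)$ is not extremely non-Arens regular.
\end{proof}

\begin{remark}
Some questions are not settled here. By Theorem B(2), the Fourier algebra of a discrete
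group of cardinality at most $\cc$ fails to be extremely non-Arens regular only if it is
Arens regular. Whether this can happen for an infinite group is an old problem, still
recorded as open in \cite{LU}. We also do not know whether Theorem B(1) holds without the
bound on $\kappa(G)$, whether the group in Theorem C can be taken amenable, or whether it
can be taken of cardinality $\cc^+$ in ZFC alone.
\end{remark}

\end{document}
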